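# Admissibility and structural stability without dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** An invertible operator $T$ on a Banach space is *admissible* if $x_{n+1}-Tx_n=y_n$ has a bounded solution for every bounded input. This is equivalent to the shadowing property. We prove that every structurally stable operator is admissible, with no assumption on the size of the conjugacies. Conversely, every admissible operator becomes strongly structurally stable after adding a weighted shift that does not depend on the operator. On $L_1$, on $c_0$ and on other spaces the shift is unnecessary, so structural stability and admissibility are equivalent there. The converse rests on a Grobman–Hartman theorem, also valid for nonautonomous systems, that needs neither a splitting nor a linear Green operator.

## 1. Introduction

Perron's method detects hyperbolic behaviour through the solvability of
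$$x_{n+1}-A_nx_n=y_n\qquad(n\in\mathbb Z).\tag{1}$$
Backes and Dragičević [BD] characterize $(\mu,\nu)$-dichotomies by *unique* solvability in weighted spaces, and deduce persistence under linear perturbations. The route is the usual one: admissibility gives a dichotomy, and the dichotomy gives persistence.

In infinite dimensions, solvability without uniqueness gives no dichotomy. We ask whether it is nevertheless the exact condition for the dynamics to persist under nonlinear perturbations.

Spaces are real. Complex spaces are covered by regarding them as real. We call $(A_n)$ **admissible** if (1) has a bounded solution for each bounded $(y_n)$, and we use the same word for a single operator $T$ when $A_n\equiv T$. For invertible operators this is equivalent to shadowing; see [DP2].

An invertible $T$ is **structurally stable** if $T+\phi$ is topologically conjugate to $T$ whenever $\sup\|\phi\|$ and $\operatorname{Lip}\phi$ are small enough. It is **strongly structurally stable** if, for every $\varepsilon>0$, all sufficiently small $\phi$ admit a conjugacy $h$ with $\sup\|h-I\|\le\varepsilon$.

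### Previous results

Hyperbolic operators are strongly structurally stable (Hartman, Palis, Pugh). Bernardes and Messaoudi found nonhyperbolic examples and extended the theorem to generalized hyperbolic operators [BM1, BM2]. Bayart [Ba] proved that strong structural stability and shadowing are equivalent for weighted shifts, and recorded both implications as open in general.

The best results I know are due to Messaoudi, Tofanin Neto, Saavedra and Tsokanos [MNST]:

- *Strong* structural stability implies shadowing. The proof uses the bound on $h-I$.
- *Pseudo-hyperbolicity* implies strong structural stability. It means that $\|T^nP\|$ and $\|T^{-n}(I-P)\|$ decay exponentially for some bounded linear $P$. Equivalently, $T$ is admissible and its unimodular eigenspaces are complemented.

Admissible operators need not be pseudo-hyperbolic [MNST]; see also [P]. For general admissible systems, Dragičević and Pituk [DP2] construct a continuous *semi*conjugacy. Whether shadowing implies strong structural stability is the remaining half of the first question in [MNST].

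### New results

**Theorem A.** *Every structurally stable operator on a Banach space is admissible.*

With [MNST], this shows that structural stability, strong structural stability and shadowing coincide on Hilbert spaces. It also shows that every expansive structurally stable operator is hyperbolic, since expansivity and shadowing imply hyperbolicity [BM1].

For the converse, put $\mathcal C=c_0$ if $X$ is separable and $\mathcal C=c_0(X)$ otherwise. Define $W$ on $c_0(\mathbb Z,\mathcal C)$ by
$$(Wu)(k)=2u(k+1)\quad(k\ge0),\qquad (Wu)(k)=\tfrac12u(k+1)\quad(k<0).$$

**Theorem B.** *For an invertible operator $T$ on any Banach space $X$, the following are equivalent:*

1. *$T$ is admissible.*
2. *$T\oplus W$ is strongly structurally stable.*
3. *$T\oplus S$ is structurally stable for some invertible operator $S$.*

Thus the operators with shadowing are exactly the direct summands of structurally stable operators. Often no summand is needed.

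**Theorem C.** *Let $T$ be an admissible invertible operator on a separable space. If $\ker(T-I)$ is finite-dimensional or has a quotient isomorphic to $c_0$, then $T$ is strongly structurally stable. Consequently,*
$$\text{structurally stable}\iff\text{strongly structurally stable}\iff\text{admissible}$$
*for all invertible operators on the following spaces:*

- *$L_1[0,1]$;*
- *every separable space whose infinite-dimensional closed subspaces each contain $c_0$ or $\ell_1$, such as $c_0$, $\ell_1$, and $C(K)$ for countable compact $K$.*

*On $L_1[0,1]$ there is a strongly structurally stable operator that is not pseudo-hyperbolic.*

Both converses come from the next theorem. As in [BD], no bounded growth is assumed.

**Theorem D.** *Let $\mathcal C=c_0(X)$, or let $X$ be separable and $\mathcal C=c_0$. Let $A_n:X\to X$ and $\lambda:X\to\mathcal C$ be bounded linear maps. Suppose that*
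$$x_{n+1}-A_nx_n=y_n,\qquad \lambda x_n=t_n\qquad(n\in\mathbb Z)\tag{2}$$
*has a bounded solution for all bounded $(y_n)$ and $(t_n)$. Then there are $K,\eta>0$ with the following property.*

*If $\operatorname{Lip}\phi_n\le\eta$ and $\sup\|\phi_n\|\le\beta$ for all $n$, there is a homeomorphism $H$ of $X^{\mathbb Z}$, in the product topology, such that $x'=Hx$ always satisfies*
$$\|x'_n-x_n\|\le K\beta,\qquad x'_{n+1}-A_nx'_n-\phi_n(x'_n)=x_{n+1}-A_nx_n.$$
*If $A_n$ and $\phi_n$ do not depend on $n$, then $H$ commutes with the shift.*

Suppose that all $A_n$ and $A_n+\phi_n$ are homeomorphisms. Restricting $H$ to orbits and evaluating at time $n$ gives homeomorphisms $h_n$ with
$$h_{n+1}A_n=(A_n+\phi_n)h_n,\qquad \sup\|h_n-I\|\le K\beta.$$
In the autonomous case $h_n$ does not depend on $n$, so the operator is strongly structurally stable.

**What remains open.** I do not know whether $W$ can always be removed. In particular, whether admissibility implies structural stability of $T$ itself on $\ell_p$, $1<p<\infty$, $p\ne2$, is not settled here.

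## 2. Tools

We use the following classical facts. Those without a separate reference are in [AK].

- **Bartle–Graves** [Mi]. If $q$ is a bounded linear surjection and each $b$ has a preimage of norm at most $M\|b\|$, then for every $M'>M$ there is a continuous right inverse $R$ with $\|Rb\|\le M'\|b\|$.
- **Sobczyk.** An operator from a subspace of a separable space into $c_0$ extends to the whole space with at most twice the norm.
- **James.** A sequence equivalent to the $\ell_1$ basis has normalized blocks satisfying the lower $\ell_1$ estimate with constant $1/2$.
- **Rosenthal–Dor** [Do]. A bounded sequence in a complex Banach space has a subsequence that is weakly Cauchy or equivalent to the complex $\ell_1$ basis.

Write $X_{\mathbb C}$ for the complexification and $\mathbb T$ for the unit circle. By [DP1, Theorem 2.2],
$$T\text{ is admissible}\iff T-z\text{ is onto }X_{\mathbb C}\text{ for all }z\in\mathbb T.\tag{3}$$
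We need a version of one implication for maps between different spaces.

**Lemma 1.** *Let $B_0,B_1:X\to Y$ be bounded and linear. Suppose that $B(z)=B_0+zB_1$ maps $X_{\mathbb C}$ onto $Y_{\mathbb C}$ for all $z\in\mathbb T$. Then $B_0x_n+B_1x_{n+1}=y_n$ has a bounded solution for every bounded $(y_n)$. If each $B(z)$ has a bounded linear right inverse, a solution is given by convolution with a norm-summable sequence of operators.*

*Proof.* By openness of surjectivity and compactness, there is $M$ such that all the maps $B(z)$ admit preimages with bound $M$. Fix $y\in Y$ and $\zeta\in\mathbb T$. Choose $v_k$ with
$$B(\zeta)v_0=y,\qquad B(\zeta)v_{k+1}=-B_1v_k,\qquad \|v_k\|\le M(M\|B_1\|)^k\|y\|.$$
Then $\sum_k(z-\zeta)^kv_k$ solves $B(z)g=y$ on a disc about $\zeta$ of fixed radius.

Glue these solutions with a fixed smooth partition of unity on $\mathbb T$. This gives a solution $g(z)=\sum_k g_k(y)z^{-k}$ of $C^2$ norm $O(\|y\|)$. Hence
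$$\|g_k(y)\|\le \frac{C\|y\|}{1+k^2},\qquad B_0g_k(y)+B_1g_{k+1}(y)=\delta_{k0}\,y.$$
Take $x_n=\operatorname{Re}\sum_m g_{n-m}(y_m)$. If linear right inverses exist, all choices can be made linear in $y$. ∎

## 3. Proof of Theorem A

Let $T$ be structurally stable.

**Claim.** For each $z\in\mathbb T$, the operator $T-z$ on $X_{\mathbb C}$ is onto or bounded below.

Suppose it is neither. We construct arbitrarily small perturbations $f$ of $T$ such that $\operatorname{Fix}(f^q)$ is not locally connected for some $q$. This is a contradiction, because $\operatorname{Fix}(T^q)$ is a linear subspace.

*Step 1: approximate eigenspaces.* Let $\mathbb K=\mathbb R$ if $z=\pm1$, and $\mathbb K=\mathbb C$ otherwise. For each small $\varepsilon>0$ we find real-linear maps $\xi,\psi:X\to\mathbb K$ and $U,V:\mathbb K\to X$, with norms bounded independently of $\varepsilon$, such that
$$\xi U=\psi V=I,\qquad \|\xi T-z\xi\|+\|TV-Vz\|=O(\varepsilon).\tag{4}$$

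Neither $T-z$ nor its adjoint is bounded below. Choose a unit $\varepsilon$-approximate eigenvector $v$ and a unit $\varepsilon$-approximate eigenfunctional. If $z=\pm1$, take the larger of the real and imaginary parts of each, and apply Hahn–Banach.

Otherwise let $\xi$ be the restriction of the functional to $X$, and put $V\zeta=\operatorname{Re}(\zeta v)$. Their norms are bounded away from zero. For $|\zeta|=1$,
$$\|V(z\zeta)\|\le\|T\|\,\|V\zeta\|+O(\varepsilon).$$
The vectors $\zeta$ and $z\zeta$ form a real basis with a fixed angle, so $\|V\|\le C(\|V\zeta\|+\varepsilon)$. Thus $V$ is uniformly bounded below, and Hahn–Banach gives $\psi$. The same argument applied to $\xi^*$ shows that $\xi$ is uniformly onto, which gives $U$.

*Step 2: exact eigenspaces.* Choose a root of unity $\omega\in\mathbb K$ within $\varepsilon$ of $z$. Then (4) holds with $\omega$ in place of $z$, and $\xi V$ commutes with $\omega$ up to $O(\varepsilon)$. When $\mathbb K=\mathbb C$, this forces the antilinear part of $\xi V$ to be $O(\varepsilon)$. In both cases there is therefore a scalar $c\ne0$ with $\|\xi V-c\|=O(\varepsilon)$.

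Replace $V$ by $V+U(c-\xi V)$, and then $\psi$ by $(\psi V)^{-1}\psi$. Now (4) still holds, and $\xi V=c$. Define
$$T_1=T-U(\xi T-\omega\xi),\qquad T_2=T_1-(T_1V-V\omega)\psi.$$
We have $\xi T_1=\omega\xi$ and $\xi(T_1V-V\omega)=\omega c-c\omega=0$. Hence
$$\xi T_2=\omega\xi,\qquad T_2V=V\omega,\qquad \|T_2-T\|=O(\varepsilon).$$

*Step 3: breaking up the periodic set.* Let $\pi$ be the radial retraction onto the unit ball of $X$, which is 2-Lipschitz. Put
$$\Sigma=\{0\}\cup\{1/k:k\ge1\}\cup[1,\infty),\qquad g(r)=\operatorname{dist}(r,\Sigma),$$
$$f(x)=Tx+(T_2-T)\pi(x)+\varepsilon\,U\big(\omega\, g(|\xi x|)\,\xi x\big).$$
The supremum and the Lipschitz constant of $f-T$ are $O(\varepsilon)$, and $f(0)=0$. On the unit ball,
$$\xi f(x)=\omega\big(1+\varepsilon g(|\xi x|)\big)\xi x.$$

Let $\omega^q=1$. A point $x\in\operatorname{Fix}(f^q)$ close to $0$ has its whole orbit in the unit ball. Since $|\xi|$ cannot decrease along that orbit, $|\xi x|\in\Sigma$. On the other hand, for large $k$ the points $x_k=V(1/(kc))$ belong to $\operatorname{Fix}(f^q)$. They tend to $0$ and satisfy $|\xi x_k|=1/k$. So no small neighbourhood of $0$ in $\operatorname{Fix}(f^q)$ is connected. This proves the claim.

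By the claim, $\mathbb T$ is the disjoint union of two open sets: the set where $T-z$ is onto, and the set where it is bounded below but not onto. For small $y$, the map $x\mapsto Tx+y$ is conjugate to $T$ and so has a fixed point. Hence $T-I$ is onto. By connectedness, $T-z$ is onto for all $z\in\mathbb T$, and Lemma 1 shows that $T$ is admissible. ∎

## 4. A causal lifting lemma

A linear surjection need not have a Lipschitz right inverse. This is why the usual contraction proof of the Grobman–Hartman theorem is unavailable. We show that *sequences* can still be lifted, one term at a time, with a Lipschitz-type bound on their oscillation. Related results for a single arc given in advance appear in [FG].

**Lemma 2.** *Let $q:E\to F$ be bounded and linear, with a continuous right inverse $R$ satisfying $\|Rb\|\le M\|b\|$. There are continuous maps $\Lambda_j:F^j\to E$ with the following property. For every sequence $b_1,b_2,\dots$, put $b_0=0$, $a_0=0$ and $a_j=\Lambda_j(b_1,\dots,b_j)$. Then*
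$$qa_j=b_j,\qquad \|a_j-a_i\|\le 2^{22}M\max_{i\le l\le j}\|b_l-b_i\|\qquad(0\le i\le j).$$

*Proof.* Use the equivalent norm $|v|=\max(\|v\|/M,\|qv\|)$ on $E$. Then $\|qv\|\le|v|$ and $|Rb|=\|b\|$.

A *rope* is a bounded 1-Lipschitz map $\gamma:[0,\infty)\to(E,|\cdot|)$. We define a continuous rule which, given a rope $\gamma$ and a target $b'\in F$, produces a rope $\gamma'$ with $q\gamma'(0)=b'$. Starting from the zero rope and using the targets $b_1,b_2,\dots$ gives ropes $\gamma^j$. We set $a_j=\gamma^j(0)$.

*The rule.* Put
$$b=q\gamma(0),\qquad \Delta=b'-b,\qquad \delta=32\|\Delta\|,\qquad V(s)=\gamma(s)-\gamma(0).$$
If $\delta=0$, let $\gamma'=\gamma$. Otherwise let $\mathcal D=\{64^k:k\in\mathbb Z\}$ and $\chi(t)=\min(1,t_+)$. For $r\in\mathcal D$ define
$$\chi_r=\chi\Big(2-\frac{4\|qV(r)\|}{r}\Big)\,\chi\Big(\frac r{2\delta}-1\Big),\qquad \pi_r=\chi_r\prod_{r'\in\mathcal D,\ r'<r}(1-\chi_{r'}).$$
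These numbers have two properties:

- $\chi_r>0$ only if $r>2\delta$ and $\|qV(r)\|<r/2$;
- $\chi_r=1$ if $r\ge4\delta$ and $\|qV(r)\|\le r/4$.

Since $V$ is bounded, only finitely many $\pi_r$ are nonzero, and they sum to 1. They select the shortest initial pieces of the rope whose projections are slack.

For $\pi_r>0$, put $\theta=2\delta/r<1$ and
$$e_r=R\Big(\frac{3-\theta}{2}\,qV(r)-\frac\Delta\theta\Big).$$
Then $|e_r|\le 3r/4+r/64\le r$. Define $V_r(0)=0$ and
$$V_r(s)=(1-\theta)(1-\delta/s)_+V(s)+\theta\,\frac sr\,e_r\qquad(0<s\le r).$$
The map $s\mapsto(1-\delta/s)_+V(s)$ is 1-Lipschitz. Indeed, it vanishes for $s\le\delta$, and for $\delta\le s<s'$ its increment is at most
$$(1-\delta/s')(s'-s)+(\delta/s-\delta/s')s=s'-s.$$
So $V_r$ is 1-Lipschitz. Direct computation gives
$$qV_r(r)=qV(r)-\Delta,\qquad |V_r(s)-V(s)|\le\delta+2\theta s\le5\delta.$$

Let $\gamma_r(s)=\gamma(r)-V_r(r)+V_r(s)$ for $s\le r$, and $\gamma_r(s)=\gamma(s)$ for $s\ge r$. This is a rope, $q\gamma_r(0)=b'$, and $\sup|\gamma_r-\gamma|\le10\delta$. Finally set
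$$\gamma'=\sum_r\pi_r\gamma_r.$$
The rule is continuous for the uniform metric on ropes. Where $\delta>0$ the sum is locally finite, and at $\delta=0$ continuity follows from the bound $10\delta$.

*The estimate.* Fix $i<j$ and let $\varepsilon=\max_{i\le l\le j}\|b_l-b_i\|$. We may assume $\varepsilon>0$. Choose $s\in\mathcal D$ with $2^8\varepsilon\le s<2^{14}\varepsilon$.

Consider one step $\gamma\to\gamma'$ between times $i$ and $j$, with $\delta>0$. It has $\delta\le64\varepsilon\le s/4$. Put
$$D=\|q\gamma(s)-b_i\|,\qquad D'=\|q\gamma'(s)-b_i\|,\qquad \mu=\sum_{r>s}\pi_r.$$
Terms with $r\le s$ do not move $\gamma(s)$. If $\mu>0$, then $\chi_s<1$, so $\|qV(s)\|>s/4$. It follows that $D-\varepsilon\ge s/8$.

Let $r>s$ with $\pi_r>0$, and put $\kappa=1-(1-\theta)(1-\delta/s)\in[\delta/s,1]$. Then
$$q\gamma_r(s)-b_i=(1-\kappa)(q\gamma(s)-b_i)+\kappa(b-b_i)+\Delta+\theta\,\frac sr\,qe_r.$$
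Since $r\ge64s$, the norm of this vector is at most
$$D-\kappa(D-\varepsilon)+\frac\delta{32}+\frac\delta{32}\le D-\frac\delta{16}.$$
Averaging gives $D'\le D-\mu\delta/16$. Therefore
$$|\gamma'(s)-\gamma(s)|\le10\mu\delta\le160(D-D').$$

At time $i$ we have $D\le s$, so summing over the steps gives $|\gamma^j(s)-\gamma^i(s)|\le160s$. Hence $|a_j-a_i|\le162s\le2^{22}\varepsilon$. ∎

## 5. Proof of Theorem D

We use $\lambda$ to encode each point as a sequence converging to that point. The conjugacy changes the $j$-th term of this sequence by an amount determined by earlier terms, so it can be undone term by term. The use of a triangular change of convergent sequences is inspired by Toruńczyk's factor theorem [To].

### Step 1: coordinates

We fix a Banach space $G\supset X$, closed subspaces $F_j\subset G$ for $j\ge1$, linear maps $P_j:X\to F_j$ of norm at most 1, and a continuous map $\rho:G\to X$, such that
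$$\mathcal C=\Big(\bigoplus_j F_j\Big)_{c_0},\qquad P_jx\to x,\qquad \|\rho(v)-x\|\le3\|v-x\|\quad(x\in X,\ v\in G).$$

If $\mathcal C=c_0(X)$, take $G=F_j=X$ and $P_j=\rho=I$.

In the separable case, embed $X$ isometrically in $G=C[0,1]$. Let $P_j$ be piecewise linear interpolation at the points $k/j$, so that $F_j$ is isometric to $\ell_\infty^{j+1}$. Take $\rho=I-RQ$, where $Q:G\to G/X$ is the quotient map and $R$ is a Bartle–Graves right inverse with bound 2.

Write $\lambda=(\lambda_j)$, with $\lambda_j:X\to F_j$.

### Step 2: localized solutions

Give $F=X\oplus\mathcal C$ the maximum norm, and put
$$(\mathcal Lx)_n=(x_{n+1}-A_nx_n,\ \lambda x_n).$$
This is a closed surjective operator from its natural domain in $\ell^\infty(X)$ onto $\ell^\infty(F)$. By the open mapping theorem it admits preimages with some bound $M$.

As in [DP2], we conjugate by weights. Choose $\alpha>0$ with $e^\alpha-1\le1/(2M)$. Fix $m$, and write $x_n=\tilde x_n/\omega_n$ with $\omega_n=e^{\alpha|n-m|}$. Then
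$$\omega_n(\mathcal Lx)_n=(\mathcal L\tilde x)_n+\big((\omega_n/\omega_{n+1}-1)\tilde x_{n+1},\,0\big).$$
The last term is a perturbation of norm at most $1/(2M)$. By successive correction, the right-hand side is onto $\ell^\infty(F)$ with bound $2M$.

Let $E_m$ be the Banach space of sequences $x$ with $(\mathcal Lx)_n=0$ for $n\ne m$ and
$$\|x\|_{E_m}=\sup_n e^{\alpha|n-m|}\|x_n\|<\infty.$$
The bounded operator $q_m:E_m\to F$, $q_mx=(\mathcal Lx)_m$, is therefore onto with bound $2M$. Choose a continuous right inverse with bound $3M$, and let $\Lambda_{m,j}$ be the maps of Lemma 2. In the autonomous case, obtain them all from $m=0$ by shifting.

Set
$$C_1=3\cdot2^{22}M,\qquad K=C_1\sum_{n\in\mathbb Z}e^{-\alpha|n|},\qquad \tau=\frac1{2K},\qquad \eta=\frac\tau6,$$
and define
$$U_j=P_j+\tau^{-1}\lambda_j.$$
The operators $U_j$ are uniformly bounded, and $U_jx\to x$ for each $x\in X$.

### Step 3: the recursion

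Given $p\in X^{\mathbb Z}$ and $\sigma\in\{0,1\}$, put $w^0=0$. For $j\ge1$ define
$$\begin{aligned}
v_n^j&=U_jp_n+\sigma P_jw_n^{j-1},\\
b_n^j&=\Big(\phi_n(\rho(v_n^j)),\ \big(\tau P_i(w_n^{i-1}-w_n^{j-1})\big)_{i\le j}\Big)\in F,\\
w_n^j&=\sum_{m\in\mathbb Z}\big(\Lambda_{m,j}(b_m^1,\dots,b_m^j)\big)_n.
\end{aligned}\tag{5}$$
The finite sequence in the second line is extended by zeros.

Since $2\tau K=1$, induction and Lemma 2 give
$$\|b_n^j\|\le\beta,\qquad \|w_n^j\|\le K\beta.$$
The series in (5) converges uniformly in $p$, so each $w_n^j$ is continuous in $p$ for the product topology. Moreover $\mathcal Lw^j=b^j$, and for $1\le i\le j$,
$$\|w_n^j-w_n^i\|\le C_1\sum_m e^{-\alpha|n-m|}\max_{i\le l\le j}\|b_m^l-b_m^i\|.\tag{6}$$

### Step 4: convergence and continuity

Fix $\sigma$ and a sequence $p^k\to p$ in $X^{\mathbb Z}$. Put
$$O_n(J)=\limsup_{k\to\infty}\ \sup_{i,j\ge J}\|w_n^i(p^k)-w_n^j(p^k)\|,\qquad O_n=\lim_{J\to\infty}O_n(J).$$
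Define $Z_n$ in the same way, with $b$ in place of $w$. These quantities are uniformly bounded. By (6) and dominated convergence,
$$\sup_nO_n\le K\sup_nZ_n.$$

We claim that $Z_n\le\tau O_n$. The oscillation of the second component of $b_n^j$ over $j\ge J$ is at most $\tau$ times the oscillation of $w_n^j$ over $j\ge J-1$. This handles the second component.

For the first component, fix $N$ and put $x^*=p_n+\sigma w_n^N(p)$. Then
$$\begin{aligned}
v_n^j(p^k)-x^*={}&U_j(p_n^k-p_n)+(U_jp_n-p_n)\\
&+\sigma P_j\big(w_n^{j-1}(p^k)-w_n^N(p)\big)+\sigma\big(P_jw_n^N(p)-w_n^N(p)\big).
\end{aligned}$$
Using continuity of $w_n^N$, we obtain
$$\lim_{J\to\infty}\limsup_{k\to\infty}\sup_{j\ge J}\|v_n^j(p^k)-x^*\|\le O_n(N).$$
By the estimate for $\rho$, the first component has limiting oscillation at most $6\eta O_n(N)=\tau O_n(N)$. Letting $N\to\infty$ proves the claim.

Thus $\sup O_n\le\frac12\sup O_n$, and every $O_n$ is zero. Taking $p^k=p$ shows that
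$$w_n(p,\sigma)=\lim_jw_n^j(p,\sigma)$$
exists. For general $p^k\to p$,
$$\limsup_k\|w_n(p^k)-w_n(p)\|\le O_n(J)+\|w_n^J(p)-w_n(p)\|,$$
and the right-hand side tends to zero. So $w(\cdot,\sigma)$ is continuous.

### Step 5: inversion

Pass to the limit, coordinate by coordinate, in $\mathcal Lw^j=b^j$. Since $v_n^j\to p_n+\sigma w_n$, the first component gives
$$w_{n+1}-A_nw_n=\phi_n(p_n+\sigma w_n).\tag{7}$$
The second gives $\lambda_iw_n=\tau P_i(w_n^{i-1}-w_n)$, that is,
$$U_iw_n=P_iw_n^{i-1}\qquad(i\ge1).\tag{8}$$

Define the continuous maps
$$Hx=x+w(x,1),\qquad H'x'=x'-w(x',0).$$
In (5), the sequences $v^1,\dots,v^j$ determine $w^1,\dots,w^j$ by a rule that involves neither $p$ nor $\sigma$.

If $x'=Hx$, then (8) gives
$$v^j_n(x,1)=U_jx_n+U_jw_n(x,1)=U_jx'_n=v^j_n(x',0).$$
Hence $w(x,1)=w(x',0)$, and $H'Hx=x$.

Conversely, if $x=H'x'$, then (8) gives
$$U_jx_n+P_jw_n^{j-1}(x',0)=U_jx'_n=v_n^j(x',0).$$
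By induction on $j$, the recursions for $(x,1)$ and $(x',0)$ coincide. Hence $HH'x'=x'$.

So $H$ is a homeomorphism. Equation (7) with $\sigma=1$ is the required identity, and $\|w_n\|\le K\beta$. In the autonomous case every step commutes with the shift. ∎

## 6. Proof of Theorem B

The implication 2 ⇒ 3 is trivial. For 3 ⇒ 1, apply Theorem A to $T\oplus S$ and project onto $X$.

For 1 ⇒ 2, let $\hat X=X\oplus c_0(\mathbb Z,\mathcal C)$ and $\lambda(x,u)=u(0)$. If $X$ is separable, so is $\hat X$. Otherwise $\mathcal C=c_0(X)$ is isomorphic to $c_0(\hat X)$. In either case it suffices to verify (2) for $T\oplus W$.

The $X$-component is solvable by hypothesis. To solve $u_{n+1}-Wu_n=y_n$ with $u_n(0)=t_n$, define recursively
$$\begin{aligned}
u_n(k)&=\tfrac12\big(u_{n+1}(k-1)-y_n(k-1)\big)&&(k\ge1),\\
u_n(k)&=\tfrac12u_{n-1}(k+1)+y_{n-1}(k)&&(k\le-1).
\end{aligned}$$
All entries are bounded by $\|t\|_\infty+2\|y\|_\infty$. The number $\ell=\sup_n\limsup_{|k|\to\infty}\|u_n(k)\|$ satisfies $\ell\le\ell/2$, so each $u_n$ lies in $c_0(\mathbb Z,\mathcal C)$. Theorem D applies. ∎

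**Nonautonomous version.** The same argument shows that $(A_n)$ is admissible if and only if $(A_n\oplus W)$ satisfies the conclusion of Theorem D. For the reverse implication, take constant maps $\phi_n$ and consider $H(0)$.

## 7. Proof of Theorem C

Let $K_z=\ker(T-z)\subset X_{\mathbb C}$. By (3) and compactness, the operators $T-z$, $z\in\mathbb T$, are onto with a common bound $M$.

### The finite-dimensional case

This case is covered, for complex spaces, by [MNST]. If $\dim K_1<\infty$, constancy of the semi-Fredholm index shows that all $K_z$ are finite-dimensional. Lemma 1 then gives a linear solution operator $\mathcal G$ for (1), with summable convolution kernel.

For bounded $\phi$ with small Lipschitz constant, the map $x'\mapsto x'-\mathcal G(\phi(x'_n))_n$ is a shift-commuting homeomorphism of $X^{\mathbb Z}$. Its inverse is the uniform limit of the continuous Picard iterates, and it has the properties of $H$ in Theorem D.

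### Constructing $\lambda$

Now assume that $\ker(T-I)$ maps onto $c_0$. For $\xi\in X_{\mathbb C}^*$, let $p_z(\xi)=\|\xi|_{K_z}\|$. A unit vector $x\in K_z$ satisfies $(T-z')x=(z-z')x$, so it lies within $M|z-z'|$ of $K_{z'}$. Hence
$$|p_z(\xi)-p_{z'}(\xi)|\le2M|z-z'|\,\|\xi\|.\tag{9}$$

For a bounded sequence $\xi=(\xi_j)$ of functionals, put
$$c_z(\xi)=\inf\Big\{p_z\Big(\sum a_j\xi_j\Big):\ \sum|a_j|=1\Big\},$$
using finite complex sums. Call $\xi$ *good at $z$* if it is weak\*-null and $c_z(\xi)>0$. By (9), this is an open condition in $z$. Call $\xi$ *real* if all $\xi_j$ belong to $X^*$. We seek one real sequence that is good at every $z$.

*Step 1: each $z$ has a real good sequence.* At $z=1$, extend the surjection onto $c_0$ to $X$ by Sobczyk's theorem, and take its coordinates.

Suppose that $\xi$ is good at $z$. James's theorem gives blocks with $p_z$-norm 1 and $c_z\ge1/2$. Their coefficients have bounded $\ell_1$ norms, so the blocks are weak\*-null. Restrict them to $K_z$ and extend again by Sobczyk's theorem. The resulting sequence has norms at most 2. By (9), it is good at every $z'$ with $|z-z'|<1/(8M)$. This radius does not depend on $z$, so every point of $\mathbb T$ has a good sequence.

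Write such a sequence as $\xi_j=\xi_j'+i\xi_j''$, with $\xi'$ and $\xi''$ real and weak\*-null. The restrictions $\xi_j|_{K_z}$ have no weakly Cauchy subsequence. By Rosenthal–Dor, one of $\xi'$ and $\xi''$ therefore has a subsequence that is good at $z$.

*Step 2: a generic combination works everywhere.* By compactness there are finitely many real weak\*-null sequences and $c>0$ such that, at each $z$, one of them has $c_z\ge c$. Split each into its even and odd subsequences, obtaining $\xi^1,\dots,\xi^m$. For $s\in\mathbb R^m$, put $\xi^s=\sum_i s_i\xi^i$. For each $z$ there is then a coordinate 2-plane $\Pi_z$ with
$$c_z(\xi^s)\ge c|s|\qquad(s\in\Pi_z).\tag{10}$$

For an infinite set $A\subset\mathbb N$, define
$$\begin{aligned}
e_A(z,s)&=\lim_{n\to\infty}c_z\big((\xi_j^s)_{j\in A,\,j\ge n}\big),\\
d_A(z,s)&=\sup_{|\ell|\le p_z}\ \limsup_{i,j\to\infty,\ i,j\in A}|\ell(\xi_i^s-\xi_j^s)|,
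\end{aligned}$$
where $\ell$ ranges over linear functionals on $X_{\mathbb C}^*$. Thus $d_A(z,s)=0$ exactly when $(\xi_j^s|_{K_z})_{j\in A}$ is weakly Cauchy.

Both functions are Lipschitz on $\mathbb T\times\{|s|\le1\}$, uniformly in $A$. This follows from (9). For $d_A$ we also use Hahn–Banach: a functional dominated by $p_{z'}+\varepsilon\|\cdot\|$ is a sum of functionals dominated by the two terms.

Both functions ignore finite changes of $A$. On passing to a subset, $e_A$ can only increase and $d_A$ can only decrease. We may choose $A$ so that neither changes on any infinite subset. To do so for one function at one point $(z,s)$, take nested sets that come within $1/k$ of the extremal value among subsets of the previous set, and diagonalize. Repeat for both functions on a countable dense set of points, diagonalize again, and use the Lipschitz bound.

For fixed $z$, the function $d_A(z,\cdot)$ is a seminorm. By (10) and Hahn–Banach, it is at least $c|s|$ on $\Pi_z$. Hence
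$$\{s:|s|\le1,\ d_A(z,s)\le\varepsilon\}$$
meets each translate of $\Pi_z$ in a set of diameter at most $2\varepsilon/c$. Its volume is therefore $O(\varepsilon^2)$, uniformly in $z$.

Take $N$ equally spaced points of $\mathbb T$. If $|s|\le1$ and $d_A(z,s)=0$ for some $z$, then $d_A(z',s)=O(1/N)$ at one of these points $z'$. The set of such $s$ has outer measure $O(1/N)$ for every $N$, so it is null. Fix $s$ in the unit ball outside this set.

For every $z$, the choice of $A$ now shows that $(\xi_j^s|_{K_z})_{j\in A}$ has no weakly Cauchy subsequence. Rosenthal–Dor gives $e_{A'}(z,s)>0$ for some infinite $A'\subset A$, and hence $e_A(z,s)>0$. So at each $z$ some tail of $(\xi_j^s)_{j\in A}$ is good. By openness and compactness, a single tail is good at every $z$.

*Step 3: conclusion.* This tail defines $\lambda:X\to c_0$. Its complexification maps every $K_z$ onto complex $c_0$, because the adjoint of the restriction is bounded below. Thus $(z-T,\lambda)$ is onto for each $z\in\mathbb T$. Lemma 1, with $B_0=(-T,\lambda)$ and $B_1=(I,0)$, gives (2). By Theorem D, $T$ is strongly structurally stable.

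### The listed spaces

By Theorem A, it remains to check the condition on $Y=\ker(T-I)$ when $T$ is admissible.

If $Y$ contains $c_0$, Sobczyk's theorem gives a projection onto that copy. If $Y$ contains $\ell_1$, then, being separable, it has $C[0,1]$ as a quotient [Pe], and hence also $c_0$. This settles the second class of spaces.

Let $X=L_1$. If $Y$ is nonreflexive, it contains $\ell_1$ by the Kadec–Pełczyński theorem [AK]. If $Y$ is reflexive, we use Lindenstrauss's lifting principle [KP]: a surjection onto $L_1$ whose kernel is complemented in its bidual has a bounded linear right inverse. So $Y$ is complemented in $L_1$. A complemented reflexive subspace of $L_1$ is finite-dimensional, by the Dunford–Pettis property.

### A stable operator with no linear Green operator

As in [MNST, P], we start from a surjection with no linear right inverse. Let $S:L_1\to L_1$ be a composition of surjections $L_1\to\ell_1\to L_1$. It has no bounded linear right inverse, since $L_1$ does not embed in $\ell_1$. Multiply $S$ by a large constant, so that $S+t$ is onto for all $t\in[0,4]$.

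On $L_1\oplus L_1\cong L_1$, define the invertible operator
$$T(x,y)=\big(y,\ (S+2)y-x\big).$$
For $z\in\mathbb T$, the equation $(T-z)(x,y)=(u,v)$ is equivalent to
$$y=zx+u,\qquad z(S+2-z-\bar z)x=v-(S+2-z)u.$$
It is always solvable. So $T$ is admissible, and therefore strongly structurally stable.

A bounded linear right inverse of $T-I$ would give one of $S$, by taking $z=1$ and $u=0$. If $T$ were pseudo-hyperbolic, then
$$\sum_{n\ge1}T^{-n}(I-P)-\sum_{n\ge0}T^nP$$
would be such a right inverse. Hence $T$ is not pseudo-hyperbolic. ∎
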